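\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
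\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vdim}{vdim}

\title{On the cochain algebra of symplectic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an asymptotically dynamically convex contact manifold has a topologically simple Liouville filling with vanishing symplectic cohomology. We prove that all of its topologically simple Liouville fillings have the same integral cohomology ring. Their cochain algebras are quasi-isomorphic over every field, and also over $\Z$ when the first homology vanishes. In particular, a simply connected flexibly fillable contact manifold of dimension at least five determines the integral cohomology ring, the loop space homology and the rational homotopy type of its Liouville fillings with $c_1=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of a Liouville domain $W$ can be recovered from its contact boundary $Y$? The standard sphere determines the diffeomorphism type, by Gromov \cite{Gro} in dimension four and by Eliashberg--Floer--McDuff \cite{McD} in higher dimensions. The latter theorem was extended to subcritically fillable manifolds by Oancea--Viterbo \cite{OV} and Barth--Geiges--Zehmisch \cite{BGZ}. Zhou obtained rigidity theorems for fillings of $\partial(V\times\mathbb{D})$ \cite{Zprod} and, recently, of the boundaries of many hypersurface complements in $\C\mathbb{P}^n$ \cite{Zrec}. In these higher dimensional results $H^*(W)\to H^*(Y)$ turns out to be injective, so cup products can be computed on the boundary.

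Injectivity fails for a flexible Weinstein domain with non-zero intersection form. When $c_1=0$, the boundary of such a domain is asymptotically dynamically convex (ADC) in the sense of Lazarev \cite{Laz}, and Floer theory becomes available. Following Zhou, a Liouville filling $W$ of $Y$ is \emph{topologically simple} if $c_1(W)=0$ and $\pi_1(Y)\to\pi_1(W)$ is injective. Suppose that $Y$ is ADC and that one such filling has vanishing symplectic cohomology. Then all such fillings have the same cohomology groups \cite{Zvan,Zadc}. They have the same intersection form by \cite{Zint} in the flexible case, and by work of Eliashberg--Ganatra--Lazarev, described there, in general. Products were studied in \cite[Theorem 1.1]{Zring}: if $Y$ satisfies the stronger $k$-ADC condition, there is a linear isomorphism between the real cohomologies of two such fillings that respects multiplication by classes of even degree at most $k+1$.

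We remove the restrictions on degree, parity and coefficients, assume only the ADC condition, and lift the conclusion to cochains. All contact manifolds and fillings are connected.

\begin{theorem}\label{thm:main}
Let $R$ be a principal ideal domain. Let $Y$ be an ADC contact manifold with a topologically simple Liouville filling $W_1$ such that $SH^*(W_1;R)=0$. Then the following hold for every topologically simple Liouville filling $W_2$ of $Y$.
\begin{enumerate}
\item $H^*(W_1;R)$ and $H^*(W_2;R)$ are isomorphic as graded $R$-algebras.
\item If $R$ is a field, or if $H_1(W_1;R)=0$, then the singular cochain algebras $C^*(W_1;R)$ and $C^*(W_2;R)$ are quasi-isomorphic as differential graded algebras.
\end{enumerate}
\end{theorem}

Part (1) with $R=\R$ contains \cite[Theorem 1.1]{Zring}. Part (2) shows that Massey products of all orders are also determined by the boundary, and it has the following consequence.

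\begin{corollary}\label{cor:rational}
Let $Y$ be ADC, and let $W_1,W_2$ be topologically simple Liouville fillings of $Y$.
\begin{enumerate}
\item If $SH^*(W_1;\Q)=0$, then $W_1$ and $W_2$ have isomorphic Sullivan minimal models.
\item If $SH^*(W_1;\Z)=0$ and $W_1$ is simply connected, then $W_2$ is simply connected and rationally homotopy equivalent to $W_1$, and $H_*(\Omega W_1;\Z)\cong H_*(\Omega W_2;\Z)$ as rings.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:flex}
Let $Y$ be a simply connected contact manifold of dimension at least $5$ with $c_1(Y)=0$ and a flexible Weinstein filling $W_1$. Then every Liouville filling of $Y$ with vanishing first Chern class has the integral cochain algebra (up to quasi-isomorphism), the integral cohomology ring and the rational homotopy type of $W_1$.
\end{corollary}

In \cite{Zring}, the real cohomology ring is shown to be unique when $\dim Y\equiv 1\pmod 4$, and in the other dimensions under a condition on products of odd classes. The real homotopy type is obtained there for flexible cotangent bundles of certain products of spheres and projective spaces, whose cohomology rings determine their minimal models. Corollary \ref{cor:flex} applies to the flexible cotangent bundle of any closed simply connected manifold of dimension at least $3$, formal or not.

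The proof computes the cochain algebra of $W$ with a V-shaped Hamiltonian \cite{CFO} which has a high plateau in the interior and a tiny slope at infinity. The orbits of large action span a chain of ideals. The quotients by these ideals are independent of the filling: the plateau keeps essential loops of the domain out of the filling, and the ADC condition keeps everything else out. When $SH^*(W)=0$, each ideal maps to zero in the cohomology of the preceding one. This lets us lift the identification of the quotients to an $A_\infty$ equivalence, one arity at a time.

\begin{remark}
The quotients above are cochain level truncations of the non-positive part of Rabinowitz Floer homology. Its ring structure is due to Cieliebak--Oancea \cite[\S 10]{CO}, and it is applied to filling problems in \cite{Zrec}. Uebele \cite{Ueb} proved that the product on the full Rabinowitz Floer homology is independent of the filling under a stronger index condition. According to \cite{Zint}, Eliashberg--Ganatra--Lazarev use the secondary coproduct, which is closely related to our product by duality. An open string counterpart of Theorem \ref{thm:main} is the Koszul duality of Ekholm--Lekili \cite{EL} for Lagrangian fillings with vanishing wrapped Floer cohomology. Recovering an algebra from a directed category is an idea of Abouzaid and Seidel, see \cite{GPS}.
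\end{remark}

\begin{remark}
We do not prove that the fillings are homotopy equivalent, and we do not track the restriction map to $Y$. The analytic input consists of SFT compactness and the standard theory of Floer and Morse moduli spaces of dimension at most one. No virtual techniques or gluing along Reeb orbits are used.
\end{remark}

\subsection*{Organization of the paper}
In \S\ref{s2} we collect what is needed about ADC manifolds. In \S\ref{s3} we construct the Floer model of the cochain algebra and show that its quotients depend only on the boundary. The algebraic arguments and the proofs of the results above are in \S\ref{s4}.

\section{Asymptotically dynamically convex manifolds}\label{s2}

Let $(Y^{2n-1},\xi)$ be a closed contact manifold with $c_1(\xi)=0$. A contractible non-degenerate Reeb orbit $\gamma$ has degree $\deg\gamma=\mu_{CZ}(\gamma)+n-3$. We write $\Spec(\alpha)$ for the set of periods of a contact form $\alpha$, and $\alpha\le\alpha'$ if $\alpha=f\alpha'$ with $0<f\le1$.

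\begin{definition}[{\cite[Definition 3.6]{Laz}}]
$Y$ is \emph{ADC} if there are contact forms $\alpha_1\ge\alpha_2\ge\cdots$ and numbers $D_i\to\infty$ such that each contractible Reeb orbit of $\alpha_i$ with period less than $D_i$ is non-degenerate and has positive degree.
\end{definition}

Set $\alpha_0=2\alpha_1$. Perturbing $\alpha_i$ slightly for some $i$ with $D_i>D$ gives the following, which is the only form of the condition that enters our constructions.
\begin{equation}\label{eq:ADC}
\parbox{0.85\textwidth}{For every $D>0$ there is a non-degenerate contact form $\alpha\le\alpha_0$ whose contractible Reeb orbits of period at most $D$ all have positive degree.}
\end{equation}

\begin{theorem}[{\cite[Corollary B, Theorem E]{Zadc}}]\label{thm:zhou}
Let $W_1,W_2$ be topologically simple Liouville fillings of an ADC manifold $Y$.
\begin{enumerate}
\item If $SH^*(W_1;R)=0$, then $SH^*(W_2;R)=0$.
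\item If $SH^*(W_1;\Z)=0$ and $\pi_1(Y)\to\pi_1(W_1)$ is an isomorphism, then so is $\pi_1(Y)\to\pi_1(W_2)$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:flex}
Let $W$ be a flexible Weinstein domain with $\dim W\ge6$ and $c_1(\partial W)=0$. Since $W$ has no handles of index above $n$, the map $\pi_1(\partial W)\to\pi_1(W)$ is bijective and $H^2(W;\Z)\to H^2(\partial W;\Z)$ is injective. Thus $W$ is topologically simple. Moreover $\partial W$ is ADC \cite{Laz} and $SH^*(W;\Z)=0$ \cite{BEE,MS}. Further examples to which Theorem \ref{thm:main} applies, including non-Weinstein ones, are given in \cite[\S6]{Zadc} and \cite[\S2]{Zring}.
\end{example}

\section{Symplectic cohomology and directed categories}\label{s3}

In this section $Y$ is ADC, and $W_1,W_2$ are topologically simple fillings with vanishing symplectic cohomology over $R$. The letter $W$ stands for either of them. Coefficients are in $R$, and only contractible orbits are used as generators.

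\subsection{Floer cochain complexes}
The completion $(\hW,\lambda)$ contains the symplectization $SY$. A contact form $\alpha$ identifies $SY$ with $((0,\infty)_r\times Y,r\alpha)$, and we extend $r$ by zero to the rest of $\hW$. Our conventions are
\[
d\lambda(\cdot,X_H)=dH,\qquad \cA(x)=-\int x^*\lambda+\int H_t(x(t))\,dt,\qquad |x|=n-\mu_{CZ}(x).
\]
Inputs sit at $s=+\infty$, so the differential increases the action. A loop in $SY$ is contractible in $\hW$ if and only if it is contractible in $SY$. Since also $c_1(W)=0$, the degree and the orientation line of an orbit in $SY$ can be defined by a disk in $SY$.

For $b\ne0$ with $|b|\notin\Spec(\alpha)$, let $HF^*(\alpha,b)$ be the Floer cohomology of a Hamiltonian which is linear in $r$ of slope $b$ at infinity. Negative slopes are allowed. For $b>0$ the PSS map $H^*(W)\to HF^*(\alpha,b)$ defines a unit $e_b$, and this map is an isomorphism if $b<\min\Spec(\alpha)$ \cite{PSS,Rit}. The next lemma is a version of a known fact, compare \cite{GS}.

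\begin{lemma}\label{lem:tau}
There is $\tau>0$ such that, for both fillings and all $\alpha\le\alpha_0$, the continuation map $HF^*(\alpha,b)\to HF^*(\alpha,b'')$ vanishes whenever $b''-b>\tau$.
\end{lemma}

\begin{proof}
Since $SH^*(W)=0$, we can choose $\tau$ so that the unit of $HF^*(\alpha_0,\tau)$ is zero for both fillings. Pick $b'\in(\tau,b''-b)$ outside $\Spec(\alpha)\cup\Spec(\alpha_0)$. The domain defined by $\alpha$ lies in the one defined by $\alpha_0$, so there is a unital Viterbo transfer map $HF^*(\alpha_0,b')\to HF^*(\alpha,b')$ \cite[\S5]{CO}. Hence $e_{b'}=0$ in $HF^*(\alpha,b')$. The continuation map is multiplication by $e_{b'}$ under the pair-of-pants product $HF^*(\alpha,b)\otimes HF^*(\alpha,b')\to HF^*(\alpha,b'')$, so it vanishes.
\end{proof}

\subsection{V-shaped Hamiltonians and higher products}\label{ss:V}

\begin{definition}
A \emph{$K$-directed category} $\cF$ consists of finitely generated free graded $R$-modules $\cF(i,j)$, for $0\le i<j\le K$, and operations
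\[
\mu^k:\cF(i_{k-1},i_k)\otimes\cdots\otimes\cF(i_0,i_1)\to\cF(i_0,i_k)
\]
of degree $2-k$ that satisfy the $A_\infty$ relations. An \emph{equivalence} is an $A_\infty$ functor which fixes the objects $0,\dots,K$ and whose linear terms are quasi-isomorphisms. An \emph{ideal} is a collection of graded submodules $I(i,j)$ such that $\mu^k$ takes values in $I$ as soon as one input lies in $I$. For a dg or $A_\infty$ algebra $C$, we write $C_K$ for the directed category with $C_K(i,j)=C$ for all $i<j$.
\end{definition}

Only arities $k\le K$ occur. Quasi-isomorphisms between finitely generated free complexes are homotopy equivalences, so equivalences are invertible up to homotopy.

Fix $K\ge1$ and put $N=2K$. Choose $\alpha$ by \eqref{eq:ADC} with $D=4(2N+3)\tau$. Then choose
\[
c_j\in\big((2j+2)\tau,(2j+3)\tau\big)\setminus\Spec(\alpha),\qquad 0\le j\le N.
\]
Thus $c_0>\tau$, $c_{j+1}-c_j>\tau$ and $4c_N<D$. Choose $a\ge20c_N$ with $wa\notin\Spec(\alpha)$ for $1\le w\le K$, and $\epsilon>0$ with $K\epsilon<\min\Spec(\alpha)$. For a small $\delta\in(0,\frac18)$, let $h=h(r)\ge0$ be a smooth function such that
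\begin{itemize}
\item $h$ equals a constant $h_0$ for $r\le\frac12$, and $h''<0$ on $(\frac12,\frac12+\delta)$;
\item $h'=-a$ on $[\frac12+\delta,1-\delta]$;
\item $h''>0$ on $(1-\delta,2)$, $h(1)=h'(1)=0$, and $h'=\epsilon$ for $r\ge2$.
\end{itemize}
Then $h_0\ge a/4\ge5c_N$. An orbit of $wh$ at level $r$ has action $w(h-rh')$. For $1\le w\le K$ there are two kinds of orbits.
\begin{itemize}
\item \emph{Inner orbits} lie in $\{r<\frac12+\delta\}$. By concavity their action is at least $wh_0$.
\item \emph{Outer orbits} are the constant orbits on $\{r=1\}$, of action $0$, and the Reeb orbits traversed backwards in $\{1-\delta<r<1\}$. By convexity, the one of period $T$ has action in $[(1-\delta)T,T]$.
\end{itemize}
As $\Spec(\alpha)$ is discrete, we can take $\delta$ so small that no $c_j$ lies in any of the intervals $[(1-\delta)T,T]$. Fix $\eta>0$ such that $(K+1)\eta<c_N$ and every $c_j$ is at distance more than $(K+2)\eta$ from all the actions above.

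For $k\ge2$, let $\cR_k$ be the space of surfaces $S=\C\setminus\{p_1,\dots,p_k\}$ with real $p_1<\dots<p_k$, modulo orientation preserving real affine maps. The $p_l$ are inputs, $\infty$ is the output, and all asymptotic markers point along the positive real direction. These surfaces are doubles of disks, and $\cR_k$ compactifies to the associahedron. Given weights $w_l\ge1$ with sum $w\le K$, choose closed one-forms $\beta_S$ equal to $w_l\,dt$ on the input ends and to $w\,dt$ on the output end, consistently with gluing. Fix a cylindrical almost complex structure $J_Y$ on $SY$, so that $\lambda\circ J_Y=dr$.

\emph{Admissible data} consist of Floer data $(H_w,J_w)$ for $1\le w\le K$ and consistent families $(\Theta_S,J_S)$ of Hamiltonian-valued one-forms and compatible almost complex structures, asymptotic to $(H_w\,dt,J_w)$ on each end of weight $w$. We require the following.
\begin{enumerate}
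\item $H_w$ is a small non-degenerate perturbation of $wh$, supported near the orbits of $wh$. It changes their actions by less than $\eta$.
\item On $\{r\ge2\}$ we have $\Theta_S=h\beta_S$, and all almost complex structures equal $J_Y$.
\item The integral over $S$ of the supremum norm of the curvature of $\Theta_S$ is less than $\eta$.
\item All moduli spaces of solutions of $(du-X_{\Theta_S})^{0,1}=0$, and of Floer cylinders, are regular.
\end{enumerate}
The form $h\beta_S$ is flat, so such data are obtained from small generic perturbations of it, chosen inductively as in \cite[\S9]{Sei} and \cite{AS}. The integrated maximum principle \cite[Lemma 7.2]{AS} confines all solutions to $\{r\le2\}$. Counting rigid solutions with $w_l=i_l-i_{l-1}$ defines a $K$-directed category
\[
\cF(i,j)=CF^*(H_{j-i}).
\]
For a solution $u$ with inputs $x_1,\dots,x_k$ and output $y$, Stokes' theorem gives
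\begin{equation}\label{eq:energy}
0\le E(u)\le\cA(y)-\sum_l\cA(x_l)+\eta .
\end{equation}

Let $I_j\subset\cF$ be spanned by the orbits of action greater than $c_j$. These are the inner orbits and the outer orbits of Reeb period greater than $c_j$. A generator of $I_j$ has action greater than $c_j+(K+1)\eta$, and every generator of $\cF$ has action greater than $-\eta$. By \eqref{eq:energy}, we obtain a chain of ideals
\[
\cF\supset I_0\supset I_1\supset\dots\supset I_N .
\]

\subsection{Continuation maps}

\begin{proposition}\label{prop:ghost}
If the perturbations $H_w-wh$ are small enough, then the inclusions $I_0\subset\cF$ and $I_{j+1}\subset I_j$ induce zero on cohomology.
\end{proposition}

\begin{proof}
Fix $w$. Let $r_j\in(1-\delta,1)$ be the level where $wh'=-c_j$. No orbits lie near this level. Let $G_j$ agree with $H_w$ up to level $r_j$ and continue linearly with slope $-c_j$, smoothed near $r_j$. Because $h$ is strictly convex in this region and the perturbations are small, we can arrange
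\[
G_N\le\dots\le G_0\le H_w .
\]
The orbits of $G_j$ are exactly the generators of $I_j$, and near them $G_j$ agrees with all the later functions in this list.

Use monotone homotopies which are constant where their two ends agree. A continuation solution does not decrease the action, and preserves it only if it is a constant cylinder. Constant cylinders are regular. Hence the composite
\[
CF^*(G_j)\to CF^*(G_{j-1})\to\dots\to CF^*(G_0)\to CF^*(H_w)
\]
sends each generator $x$ to $\pm x$ plus terms of larger action. It is therefore an isomorphism onto $I_j$. Under these isomorphisms the inclusions in the statement induce the continuation maps
\[
HF^*(\alpha,-c_0)\to HF^*(\alpha,w\epsilon),\qquad HF^*(\alpha,-c_{j+1})\to HF^*(\alpha,-c_j).
\]
Both vanish by Lemma \ref{lem:tau}.
\end{proof}

\subsection{Comparison with simplicial cochains}
Fix the barycentric subdivision of a smooth triangulation of $W$, with its vertices ordered by dimension. Let $C(W)$ be the normalized cochain algebra of the simplicial set obtained by collapsing a maximal tree. It is finitely generated and free over $R$, it has $C^0(W)=R$, and it is quasi-isomorphic to $C^*(W)$.

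We use the following result of Abouzaid \cite[\S\S1--3]{Abo}. For a Morse function on a closed manifold $Q$, counting perturbed gradient trees makes the Morse complex $CM^*(Q)$ an $A_\infty$ algebra over $\Z$. There is an $A_\infty$ morphism from the simplicial cochain algebra of $Q$ to $CM^*(Q)$ which induces the usual isomorphism on cohomology.

\begin{proposition}\label{prop:PSS}
For any admissible data, $\cF$ is equivalent to $C(W)_K$.
\end{proposition}

\begin{proof}
Identify $W$ with $X=\{r\le3\}$. Let $Q$ be the double of $X$, with the doubled triangulation, and choose a Morse function on $Q$ having $X$ as a regular sublevel set. We extend the PSS map to an $A_\infty$ functor $\Phi:CM^*(Q)_K\to\cF$. The construction is a closed string version of those in \cite{Abo}.

Let $\cP_k$ be the space of the following configurations, modulo real translation: points $q_1<\dots<q_m$ in $\R\subset\C$, and a planar metric tree rooted at each $q_l$, with $k$ semi-infinite leaves in total. Roots have valence at least one and other vertices have valence at least three. An edge of length zero is contracted, and when points $q_l$ collide their trees are joined at the root. The top cells consist of binary trees with univalent roots and have dimension $k-1$. A cell of codimension one has either one four-valent vertex or one bivalent root, and it lies on exactly two top cells. Indeed, a bivalent root is resolved either by splitting it into two points of $\R$ or by growing a new edge.

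The space $\cP_k$ compactifies to the multiplihedron. Writing $\cT_l$ for the space of metric trees that defines $\mu^l$ on $CM^*(Q)$, the facets are
\begin{equation}\label{eq:facets}
\cP_{k-l+1}\times\cT_l\quad(l\ge2),\qquad\cR_m\times\cP_{k_1}\times\dots\times\cP_{k_m}\quad(m\ge2).
\end{equation}
The first kind arises when an edge becomes infinite. The second arises when the roots separate into $m$ groups which move infinitely far apart.

Give the leaves weights with sum $w\le K$. On $\C$, choose Floer perturbation data which are asymptotic to $(H_w\,dt,J_w)$ on the output end at $\infty$ and equal $(h\beta,J_Y)$ on $\{r\ge2\}$, where $\beta$ is a one-form with $d\beta\le0$. On the edges, choose perturbations of the gradient flow. We ask these data to be continuous on $\cP_k$, smooth on each cell, and given near \eqref{eq:facets} by gluing the data already chosen for $\cF$, for $CM^*(Q)$ and for smaller $k$. The spaces of choices are contractible, so this can be done by induction on $k$. A generic choice is regular on each cell.

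Now consider a solution $u:\C\to\hW$ with output $y$, together with perturbed gradient trees in $Q$ whose leaves converge to given critical points and whose roots map to the points $u(q_l)$. This makes sense because the maximum principle confines $u$ to $\{r\le2\}\subset Q$. Define $\Phi^k$ by counting the rigid configurations. There is no bubbling, by exactness, and one-dimensional moduli spaces continue across the cells of codimension one. Their ends are the facets \eqref{eq:facets}, Morse breaking on a leaf, and Floer breaking at the output. These are the terms of the functor equation
\[
\sum\pm\Phi(\dots,\mu^l(\dots),\dots)=\sum\mu^m(\Phi^{k_m},\dots,\Phi^{k_1}),
\]
with the usual signs coming from the boundary orientation of the multiplihedron.

The linear term $\Phi^1$ is the projection $CM^*(Q)\to CM^*(X)$ followed by the PSS map. The latter is a quasi-isomorphism since $0<w\epsilon<\min\Spec(\alpha)$. The folding map $Q\to X$ is simplicial and order preserving on simplices, so it gives a dga map from $C(W)$ to the simplicial cochains of $Q$. Compose it with Abouzaid's morphism and with $\Phi$. As folding restricts to the identity on $X$, the resulting functor $C(W)_K\to\cF$ induces the PSS isomorphism on cohomology.
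\end{proof}

\subsection{Neck-stretching and independence of the quotient}
The generators of $\cF/I_N$ are outer orbits, which lie in $SY$. We now choose data for which the operations on them agree for the two fillings.

First choose data on $SY$ as in \S\ref{ss:V}, but perturb only inside $U=\{\frac34<r<2\}$. Thus the outer orbits are non-degenerate, while $H_w=wh$, $\Theta_S=h\beta_S$ and $J=J_Y$ outside $U$. In particular, the equation on $\{r\le\frac12\}$ is the unperturbed Cauchy--Riemann equation.

A \emph{punctured solution} is a solution $v:S\setminus Z\to SY$, where $S$ is a cylinder or lies in some $\cR_k$, and $Z$ is a finite set. It converges to outer orbits $x_1,\dots,x_k,y$ on the ends of $S$. At each $z\in Z$ it converges, at the negative end of $SY$, to a contractible Reeb orbit $\gamma_z$. Its virtual dimension, modulo translation if $k=1$, is
\begin{equation}\label{eq:dim}
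\vdim v=|y|-\sum_l|x_l|+k-2-\sum_{z\in Z}\deg\gamma_z .
\end{equation}
Every punctured solution maps an open subset of each end of $S$ into $U$. Hence, for generic data in $U$, all punctured solutions other than trivial cylinders are regular. For cylinders this is the argument of \cite{FHS}, as used in \cite{Laz,Zadc}. For $k\ge2$ we perturb both $\Theta_S$ and $J_S$, allowing rapidly decaying perturbations on the ends as in \cite{AS}. Fix such data. Then $\vdim v\ge0$ for every non-trivial punctured solution.

For $L>1$, transplant these data to $\{r\ge e^{-L}\}\subset\hW$. Extend the Hamiltonian terms by constants. Extend $J_Y$ by rescaling, with the Liouville flow, a fixed compatible almost complex structure on $W$ that equals $J_Y$ near the boundary. Letting $L\to\infty$ stretches the neck. Call a solution in $\hW$ \emph{low} if its asymptotic orbits are outer orbits of action less than $c_N$. Trivial cylinders are disregarded.

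\begin{lemma}\label{lem:neck}
There are $\rho>0$ and $L_0$ such that, for $L\ge L_0$, every low solution of virtual dimension at most $0$ is contained in $\{r\ge\rho\}$.
\end{lemma}

\begin{proof}
We first show that no essential loop of the domain enters the neck. Let $u:S\to\hW$ be low. By \eqref{eq:energy} we have $E(u)\le2c_N$. Let $\ell\subset S$ be an embedded circle which does not bound a disk in $S$. It separates a non-empty set of inputs, of total weight $w'\ge1$, from the output. Orient $\ell$ as the boundary of the part of $S$ containing the output. The estimate \eqref{eq:energy} for that part gives
\begin{equation}\label{eq:loop}
\int_\ell u^*\Theta_S-\int_\ell u^*\lambda\le c_N+(K+1)\eta<2c_N .
\end{equation}

Let $\sigma\in(e^{-L},\frac12)$ be a regular value of $r\circ u$, and let $\Sigma=u^{-1}\{r\le\sigma\}$. The map $u|_\Sigma$ is holomorphic and $\lambda\circ J_Y=dr$, so $u^*\lambda\ge0$ pointwise along $\partial\Sigma$. By Stokes' theorem,
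\begin{equation}\label{eq:area}
\sigma\int_{\partial\Sigma}u^*\alpha=\int_{\partial\Sigma}u^*\lambda=E(u|_\Sigma)\le2c_N .
\end{equation}
If $\ell$ were a component of $\partial\Sigma$, we would have $|\int_\ell u^*\lambda|\le2c_N$ and $\int_\ell u^*\Theta_S=w'h_0\ge5c_N$, contradicting \eqref{eq:loop}. So every component of $\partial\Sigma$ bounds a disk in $S$. The complement of the outermost of these disks is connected and contains the ends of $S$, hence is disjoint from $\Sigma$. Therefore
\begin{equation}\label{eq:disks}
\text{$\Sigma$ is contained in a disjoint union of disks in $S$.}
\end{equation}

Suppose the lemma is false. There are finitely many choices of weights and asymptotic orbits, so we find $L_\nu\to\infty$ and low solutions $u_\nu$ with fixed asymptotics, with $\vdim u_\nu\le0$ and with $\min r\circ u_\nu\to0$. By SFT compactness \cite{BEHWZ}, applied to Floer curves as in \cite{BO} and \cite[\S9.5]{CO}, a subsequence converges to a building whose top level lies in $SY$.

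By \eqref{eq:disks}, no non-contractible loop of the domain sinks into the neck. Hence all stable components of the limiting domain, and all cylinders that split off, lie in the top level, and they are joined along Hamiltonian orbits. By \eqref{eq:loop} these orbits have action at most $2c_N$, so they are outer. The top level has no other non-constant components: such a bubble would have at most negative punctures, and hence zero area. Thus the top level is a broken configuration of non-trivial solutions $v_1,\dots,v_m$, with additional negative punctures at Reeb orbits $\gamma_1,\dots,\gamma_p$. We have $p\ge1$ because $\min r\circ u_\nu\to0$.

Apply \eqref{eq:area} with $\sigma$ close to $\frac12$. Since $u^*d\alpha\ge0$ on the neck, the periods of the $\gamma_i$ add up to at most $4c_N<D$. A small loop around a negative puncture bounds a disk in the domain of $u_\nu$, so $\gamma_i$ is contractible in $\hW$, and hence in $Y$. By \eqref{eq:ADC} we get $\deg\gamma_i\ge1$. The breaking orbits are contractible because the inputs are. Each $v_i$ is therefore a punctured solution, and \eqref{eq:dim} gives
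\[
0\ge\vdim u_\nu=\sum_{i=1}^m\vdim v_i+(m-1)+\sum_{i=1}^p\deg\gamma_i\ge1,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:ind}
There are admissible data on $\hW_1$ and $\hW_2$, with arbitrarily small perturbations, such that the identification of generators is a strict isomorphism $\cF(W_1)/I_N\cong\cF(W_2)/I_N$. It matches the images of the ideals $I_j$.
\end{proposition}

\begin{proof}
Take $\rho$ and $L_0$ that work for both fillings, and fix $L\ge L_0$ with $e^{-L}<\rho$. By Lemma \ref{lem:neck}, the low solutions of virtual dimension at most $0$ in either filling are exactly those in $\{r\ge\rho\}\subset SY$. They are regular, so there are none of negative dimension. A sequence of low solutions can break only along low outer orbits, by \eqref{eq:energy}. A broken limit of solutions of virtual dimension at most $0$ would have a component of negative dimension, so it does not exist. The rigid low solutions thus form finite sets, which are the same for both fillings. Their signs depend only on their linearized operators and on disks in $SY$, so the signs agree too.

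Finally, perturb the data on each $\hW_s$ to make them admissible, leaving $H_w$ unchanged near the outer orbits. As this last perturbation tends to zero, rigid low solutions converge to those just described, by the same compactness argument. By the implicit function theorem the signed counts are unchanged for a small perturbation. These counts are the structure constants of $\cF/I_N$.
\end{proof}

\section{Proof of the main theorem and applications}\label{s4}

We first lift the isomorphism of Proposition \ref{prop:ind}.

\begin{lemma}\label{lem:lift}
For $s=1,2$, let $\cF_s$ be a $K$-directed category with ideals $\cF_s\supset I_{s,0}\supset\dots\supset I_{s,2K}$ spanned by subsets of a basis. Assume that each of these inclusions induces zero on cohomology, and that there is a strict isomorphism $\cF_1/I_{1,2K}\cong\cF_2/I_{2,2K}$ matching the images of the ideals. Then $\cF_1$ and $\cF_2$ are equivalent.
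\end{lemma}

\begin{proof}
We use the standard fact that a composite $f'f$ of two maps of free complexes over $R$, each zero on cohomology, is null-homotopic. To see it, let $Z$ be the subcomplex of cocycles in the source $P$ of $f$. Both $Z$ and $P/Z$ are free with zero differential. Hence $f|_Z$ is null-homotopic, and $f$ is homotopic to a map which factors through $P/Z$. The composite of the resulting map on $P/Z$ with $f'$ is null-homotopic. It follows that each inclusion $I_{2,j+2}\to I_{2,j}$ is null-homotopic. Consequently:
\begin{equation}\label{eq:kill}
\parbox{0.85\textwidth}{for any complex $P$, a cocycle in $\Hom(P,I_{2,j+2})$ is a coboundary in $\Hom(P,I_{2,j})$.}
\end{equation}

Write $B_j$ for the common quotient $\cF_s/I_{s,j}$ and $\pi_j:\cF_1\to B_j$ for the projection. We construct $g^1,\dots,g^k$ satisfying the functor equations of arity at most $k$, such that their reduction modulo $I_{2,2K-2k}$ is the strict functor $\pi_{2K-2k}$.

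For $k=1$, choose a linear lift $\tilde g:\cF_1\to\cF_2$ of $\pi_{2K}$. Then $\partial\tilde g$ is a cocycle with values in $I_{2,2K}$. By \eqref{eq:kill} it equals $\partial e$, where $e$ has values in $I_{2,2K-2}$. Put $g^1=\tilde g-e$.

For $k\ge2$, the equation of arity $k$ reads $\partial g^k=o_k$. Here $o_k$ is built from $g^1,\dots,g^{k-1}$, and it is a cocycle by the equations of lower arity. Modulo $I_{2,2K-2k+2}$ these maps are the components of a strict functor, so $o_k$ takes values in that ideal. By \eqref{eq:kill} there is a solution $g^k$ with values in $I_{2,2K-2k}$.

After $K$ steps we have a functor $g:\cF_1\to\cF_2$ which commutes with the projections to $B_0$. The map $H^*(\cF_s)\to H^*(B_0)$ is injective, because $H^*(I_{s,0})\to H^*(\cF_s)$ is zero. Its image lies in the image of $H^*(B_1)\to H^*(B_0)$. Conversely, the connecting map $H^*(B_0)\to H^{*+1}(I_{s,0})$ kills the image of $H^*(B_1)$, because $H^*(I_{s,1})\to H^*(I_{s,0})$ is zero. So $H^*(\cF_1)$ and $H^*(\cF_2)$ inject into $H^*(B_0)$ with the same image, and $g^1$ is a quasi-isomorphism.
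\end{proof}

Next we recover an algebra from its directed categories. The use of algebraic groups in part (3) follows a line of argument going back to Sullivan \cite{Sul}.

\begin{proposition}\label{prop:alg}
Let $C_1,C_2$ be non-negatively graded unital dgas, finitely generated and free over $R$, with $C_s^0=R$. Assume that $(C_1)_K$ and $(C_2)_K$ are equivalent for every $K$.
\begin{enumerate}
\item $H^*(C_1)\cong H^*(C_2)$ as graded algebras.
\item If $H^1(C_1)=0$ and $H^2(C_1)$ is torsion free, then $C_1$ and $C_2$ are quasi-isomorphic dgas.
\item If $R$ is $\Q$ or a finite field, then $C_1$ and $C_2$ are quasi-isomorphic dgas.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An equivalence induces linear isomorphisms $g_{ij}:H^*(C_1)\to H^*(C_2)$ such that $g_{il}(xy)=g_{jl}(x)g_{ij}(y)$ for $i<j<l$. The elements $u_{ij}=g_{ij}(1)$ are units of $R$ and satisfy $u_{il}=u_{jl}u_{ij}$. So multiplication by $u_{ij}^{-1}$ is a strict automorphism of $(C_2)_K$. Composing with it, we may assume that $g_{ij}(1)=1$. Call such an equivalence \emph{normalized}. Setting $x=1$ or $y=1$ shows that all the $g_{ij}$ then coincide. For $K=2$ their common value is an algebra isomorphism.

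For the other two parts, let $C$ be either algebra and let $\bar C=C^{>0}$. Let $\cO_K(C)$ be the dg category obtained from $C_K$ by adjoining identity morphisms. By the bar-cobar construction, an equivalence of directed categories gives a zigzag of quasi-equivalences between $\cO_K(C_1)$ and $\cO_K(C_2)$ which fixes the objects. Such a zigzag identifies the derived categories of right modules, and corresponding modules have quasi-isomorphic derived endomorphism dgas.

The representable module $X_j$ has $X_j(i)=C$ for $i<j$, $X_j(j)=R$, and $X_j(i)=0$ for $i>j$. Let $M$ be the module with $M(i)=C$ for all $i$. The unit of $C$ gives inclusions $X_0\subset X_1\subset\dots\subset M$. We have $\RHom(X_j,M)\simeq C$, and the restriction maps between these complexes are quasi-isomorphisms. Let $E=\RHom(M,M)$, computed by the bar construction. Left multiplication defines a dga map $C\to E$, and the composite
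\begin{equation}\label{eq:id}
C\to E\to\RHom(X_j,M)\simeq C
\end{equation}
is the identity on cohomology.

(2) By (1), the hypothesis holds for both algebras. It implies that $\bar C$ is homotopy equivalent to a finitely generated free complex in degrees at least $2$. Choose $K\ge1$ with $H^{>K}(C)=0$, and work over the subcategory $\cO_{K-1}(C)\subset\cO_K(C)$. On it, $M$ is the restriction of the module represented by the object $K$. Hence the dgas $E_1$ and $E_2$ associated with $C_1$ and $C_2$ are quasi-isomorphic.

Let $S_j$ be the module with value $R$ at $j$ and zero elsewhere. Then $S_0=X_0$, and there are exact sequences
\[
0\to\bar C\otimes S_{j-1}\to X_j/X_{j-1}\to S_j\to0 .
\]
Since $\RHom(X_j/X_{j-1},M)$ is acyclic, we get
\[
\RHom(S_j,M)\simeq\Hom_R\big(\bar C,\RHom(S_{j-1},M)\big)[-1].
\]
Applying $\Hom_R(\bar C,-)$ lowers the top cohomological degree by at least two. By induction, $\RHom(S_j,M)$ has cohomology only in degrees at most $K-j$. As $M/X_{K-1}=\bar C\otimes S_{K-1}$, the complex $\RHom(M/X_{K-1},M)$ has cohomology only in negative degrees. Therefore $E\to\RHom(X_{K-1},M)$ is an isomorphism on $H^{\ge0}$. By \eqref{eq:id}, so is $C\to E$.

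Let $P\to C_1$ be the bar-cobar resolution. It is a cofibrant dga, obtained by successively adjoining free generators of positive degree. The zigzag $P\to C_1\to E_1\simeq E_2$ is therefore represented by a dga map $f:P\to E_2$. Factor $C_2\to E_2$ as a quasi-isomorphism $C_2\to\widetilde C$ followed by a surjection $\widetilde C\to E_2$ with kernel $Z$. Then $H^m(Z)=0$ for $m\ge1$. The obstruction to lifting $f$ to $\widetilde C$ over a new generator $v$ lies in $H^{|v|+1}(Z)=0$. We obtain a lift $P\to\widetilde C$, which is an isomorphism on $H^{\ge0}$. Neither algebra has cohomology in negative degrees, so the lift is a quasi-isomorphism.

(3) Let $A_s$ be a minimal $A_\infty$ model of $C_s$. Let $G_K$ be the set of normalized $A_\infty$ isomorphisms $(A_1)_K\to(A_2)_K$. It is non-empty, and forgetting the last object gives maps $G_{K+1}\to G_K$. We claim that $\varprojlim G_K\ne\emptyset$. Over a finite field this holds because each $G_K$ is finite.

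Over $\Q$, the set $G_K$ is a torsor under $\Gamma_K(\Q)$. Here $\Gamma_K$ is the linear algebraic group of normalized automorphisms of $(A_1)_K$, acting on the finite dimensional bar complex. For $L\ge K$, an element of the kernel of $\Gamma_L\to\Gamma_K$ has identity linear terms, because all its linear terms coincide. So this kernel is unipotent and has trivial first Galois cohomology. It follows that the image of $\Gamma_L(\Q)$ in $\Gamma_K(\Q)$ is the group of rational points of the algebraic subgroup $\operatorname{im}(\Gamma_L\to\Gamma_K)$. These subgroups decrease with $L$, so they stabilize. The image of $G_L$ in $G_K$ is a single orbit of that group of rational points. These orbits are nested, so they stabilize too. The system $(G_K)$ thus satisfies the Mittag-Leffler condition, which proves the claim.

An element of the limit gives a zigzag of quasi-equivalences between the dg categories $\cO_\infty(C_1)$ and $\cO_\infty(C_2)$, with objects $0,1,2,\dots$, which preserves the classes $1\in H^0(C)$. Over $\cO_\infty(C)$, the module $M=\bigcup_jX_j$ is the homotopy colimit of $X_0\to X_1\to\cdots$. So the two modules $M$ correspond to each other, and $E_1\simeq E_2$. Moreover, $E$ is the homotopy limit of the complexes $\RHom(X_j,M)$, whose transition maps are quasi-isomorphisms. By \eqref{eq:id}, $C\to E$ is a quasi-isomorphism. Hence $C_1\simeq E_1\simeq E_2\simeq C_2$.
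\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:zhou} we have $SH^*(W_2;R)=0$, so \S\ref{s3} applies. Fix $K$ and take the data of Proposition \ref{prop:ind}. By Proposition \ref{prop:ghost} and Lemma \ref{lem:lift}, the categories $\cF(W_1)$ and $\cF(W_2)$ are equivalent. By Proposition \ref{prop:PSS}, so are $C(W_1)_K$ and $C(W_2)_K$. The algebras $C(W_s)$ do not depend on $K$, so Proposition \ref{prop:alg} applies to them.

Part (1) of that proposition gives the ring isomorphism. If $H_1(W_1;R)=0$, then $H^1(W_1;R)=0$ and $H^2(W_1;R)$ is torsion free, so part (2) applies. If $R$ is a field with prime field $\mathbb{F}$, then $SH^*(W_1;R)=SH^*(W_1;\mathbb{F})\otimes_{\mathbb{F}}R$, so $SH^*(W_1;\mathbb{F})=0$. We apply part (3) over $\mathbb{F}$ and extend scalars.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
(1) The algebra $A_{PL}(W)$ of polynomial forms is quasi-isomorphic to $C^*(W;\Q)$ as an associative dga \cite[\S10]{FHT}. By Theorem \ref{thm:main}, $A_{PL}(W_1)$ and $A_{PL}(W_2)$ are quasi-isomorphic as associative dgas. Campos, Petersen, Robert-Nicoud and Wierstra proved that, in characteristic zero, two commutative dgas which are quasi-isomorphic as associative dgas are also quasi-isomorphic as commutative dgas \cite[Theorem A]{CPRW}. Hence the minimal models are isomorphic.

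(2) Topological simplicity forces $\pi_1(Y)=1$, so $W_2$ is simply connected by Theorem \ref{thm:zhou}. The minimal model determines the rational homotopy type of a simply connected finite complex, so (1) gives the rational homotopy equivalence. By Theorem \ref{thm:main} over $\Z$, there are quasi-isomorphisms from the bar-cobar resolution $P$ of $C(W_1)$ to both $C(W_1)$ and $C(W_2)$. They preserve augmentations because the generators of $P$ have positive degree. So the algebras $\Ext_{C(W_s)}(\Z,\Z)$ are isomorphic. By Adams' theorem \cite{Ada}, these are the Pontryagin rings $H_*(\Omega W_s;\Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flex}]
By Example \ref{ex:flex}, $Y$ is ADC, and $W_1$ is simply connected and topologically simple with $SH^*(W_1;\Z)=0$. Since $\pi_1(Y)=1$, every Liouville filling with $c_1=0$ is topologically simple. Now apply Theorem \ref{thm:main} with $R=\Z$ and Corollary \ref{cor:rational}.
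\end{proof}

\end{document}
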